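# Eigenvalues of a random permutation in every irreducible representation of $S_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the number of eigenvalues in an arc for an Ewens random permutation acting in an arbitrary irreducible representation of $S_n$. They depend on the representation only through its level $k$. If $k\to\infty$, at any rate, the error in the counting function is asymptotically a single sawtooth wave. Divided by the largest eigenvalue multiplicity, it has a universal triangular limit law, while no deterministic normalization has a nondegenerate limit. We find the limit law of the amplitude, which changes at $k\asymp\log n$. We also find a second transition, near $k=n/\log n$, beyond which the spectrum is asymptotically that of the regular representation.

## 1. Introduction

Fix $\theta>0$. Let $\sigma\in S_n$ have the Ewens distribution, with probability proportional to $\theta^{\#\text{cycles}}$. Write $\ell_1\ge\dots\ge\ell_N$ for its cycle lengths and $R$ for its order.

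For $\lambda\vdash n$, let $\rho_\lambda$ be the corresponding irreducible representation and $d$ its dimension. Its *level* is
$$k=n-\max(\lambda_1,\lambda_1').$$
Put $e(t)=e^{2\pi it}$. For an arc $I\subset\mathbb R/\mathbb Z$, possibly a single point, let
$$\Delta(I)=\#\{\text{eigenvalues } e(t)\text{ of }\rho_\lambda(\sigma):t\in I\}-d|I|,$$
counting with multiplicity. Let $M$ be the largest multiplicity of an eigenvalue.

### Previous results

At level one, $\Delta(I)/\sqrt{\log n}$ is asymptotically Gaussian. This is due to Wieand [Wi] for $\theta=1$ and to Ben Arous and Dang [BD] in general.

Tsou [Ts1] treated the hook $(n-k,1^k)$ and the actions on $k$-tuples and $k$-subsets, for fixed $k\ge2$. He obtained compactly supported limits, described by their moments. In [Ts2] he found the local eigenvalue process for $k$-tuples, again for fixed $k$.

For general $\lambda$, Stembridge [Ste] gave a tableau formula for the eigenvalues, and Staroletov [Sta] determined which eigenvalues occur. Swanson [Sw] showed that the multiplicities for an $n$-cycle are nearly equal when $d$ is large. To my knowledge, no fluctuation theorem was known for irreducible representations of unbounded level.

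### Results

We write "whp" for "with probability tending to one". Let $P_\sigma$ be the permutation matrix of $\sigma$. Let $\Delta^{\otimes}$ be the analogue of $\Delta$ for $P_\sigma^{\otimes k}$, and let $Z=Z_k$ be the proportion of the eigenvalues of $P_\sigma^{\otimes k}$ that equal $1$.

**Theorem 1 (only the level matters).** *Whp, simultaneously for all $\lambda\vdash n$ with $\lambda_1\ge\lambda_1'$ and $k\ge2$,*
$$\sup_I\Big|\frac{\Delta(I)}d-\frac{\Delta^\otimes(I)}{n^k}\Big|\le(\log n)^{-1/3}Z .$$
*In particular, $M$, $\sup_I|\Delta(I)|$ and the multiplicity of the eigenvalue $1$ are all $(1+o(1))dZ$.*

Transposing $\lambda$ multiplies $\rho_\lambda(\sigma)$ by $\operatorname{sgn}\sigma$, so the condition $\lambda_1\ge\lambda_1'$ loses nothing.

In the remaining results, $\lambda=\lambda^{(n)}$ is an arbitrary sequence. Let $f(m)=\sum_{\ell_i\mid m}\ell_i$ be the number of fixed points of $\sigma^m$, and put
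$$w(m)=\frac1m\Big(\frac{f(m)}n\Big)^k .$$
Let $Q$ be the least positive integer maximizing $w$. It divides $R$.

Call $\gamma\in\mathbb R$ *Diophantine* if $\|m\gamma\|\gg m^{-\tau}$ for some $\tau\ge1$ and all $m\ge1$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Call $I=(\alpha,\beta]\subset(0,1)$ *admissible* if every nontrivial integer combination of $\alpha,\beta$ is Diophantine. This holds for almost all endpoints, and for algebraic endpoints with $1,\alpha,\beta$ linearly independent over $\mathbb Q$.

Let $X=(X_1,X_2,\dots)$ be Poisson–Dirichlet with parameter $\theta$. Let $U_i,V_i$ be uniform on $[0,1]$, independent of each other and of $X$.

**Theorem 2 (limit laws).** *Let $I$ be admissible.*

*(a) If $k\ge2$ is fixed, then $\ \frac nd\Delta(I)\Rightarrow\sum_iX_i^{k-1}(U_i-V_i)$.*

*(b) If $k\to\infty$, then*
$$\Delta(I)/M\Rightarrow U_1-V_1,$$
*the law with density $1-|x|$ on $[-1,1]$. Moreover $M=(1+o_P(1))\,d\,w(Q)$, and if $\lambda_1\ge\lambda_1'$ then*
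$$\sup_{0\le\alpha<\beta\le1}\Big|\frac{\Delta((\alpha,\beta])}M-\big(\{Q\alpha\}-\{Q\beta\}\big)\Big|\to0\quad\text{in probability}.\tag{1}$$

**Theorem 3 (size of the fluctuations).** *Suppose $k\to\infty$.*

*(a) If $k/\log n\to0$, then $(nM/d)^{1/k}\Rightarrow X_1$.*

*(b) If $k/\log n\to c\in(0,\infty)$, then*
$$\frac{\log(d/M)}{\log n}\Rightarrow\min_{r\ge1}\big(r-c\log(X_1+\dots+X_r)\big).$$

*(c) If $k/\log n\to\infty$ and $J=(n\log n)/k$, then*
$$\frac{\log(d/M)-\frac\theta2(\log^2n-\log^2J)}{\sqrt{\frac\theta3(\log^3n-\log^3J)}}\Rightarrow\mathcal N(0,1).$$

For $k\asymp n$, part (c) reduces to the Erdős–Turán law [ET] for $\log R$. The next theorem explains why. Fix $\varepsilon\in(0,1)$, and call the spectrum *flat* if every $R$-th root of unity has multiplicity between $(1-\varepsilon)d/R$ and $(1+\varepsilon)d/R$.

**Theorem 4 (threshold for flatness).** *Suppose $k\to\infty$ and*
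$$\frac{\log\big(n/(k\log n)\big)}{\sqrt{\log\log n}}\to t\in[-\infty,\infty].$$
*Then the probability that the spectrum is flat tends to $e^{-\theta t_+^2/2}$, where $t_+=\max(t,0)$.*

**Corollary 5.** *(a) If $k\to\infty$ and $I$ is admissible, there are no deterministic $a_n$ and $b_n>0$ for which $(\Delta(I)-a_n)/b_n$ has a nondegenerate limit law.*

*(b) If $k\ge2$, then $\max_{|z|=1}\log|\det(1-z\rho_\lambda(\sigma))|=(\log2+o_P(1))M$.*

For uniform permutation matrices the constant in (b) is instead about $0.652$, by Cook and Zeitouni [CZ].

The proof has three steps. Sections 3 and 4 write the spectral measure as a signed combination of uniform measures on roots of unity, and compare it with a positive combination. Section 5 shows that one term dominates, which requires excluding near ties in a random optimization over least common multiples. Section 7 proves that $Q\gamma$ equidistributes modulo one.

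**Conventions.** We write $Y_n=O_P(a_n)$ if $Y_n/a_n$ is tight, and $Y_n=o_P(a_n)$ if this ratio tends to zero in probability. Constants may depend on $\theta$. We take $n$ large and pass to subsequences freely. The standard estimates from analytic number theory that we use are in [IK].

## 2. Cycle lengths

Put $x_i=\ell_i/n$ and $P_\pm=(\log n)(\log\log n)^{\pm2}$. For a set $S$ of cycles, let $\ell(S)$ be the sum and $[S]$ the least common multiple of their lengths. Let $g_i=\gcd(\ell_i,\operatorname{lcm}_{j\ne i}\ell_j)$. Comparing prime valuations gives
$$[S]\ge\prod_{i\in S}\frac{\ell_i}{g_i},\qquad \operatorname{lcm}(a_1,\dots,a_r)\ge\frac{a_1\cdots a_r}{\prod_{i<j}\gcd(a_i,a_j)}.\tag{2}$$

We use the following standard facts [ABT, Chapters 4–5].

**(E1)** We have $(x_i)\Rightarrow X$, where $X_1>X_2>\dots>0$ and $\sum X_i=1$. Each $(X_1,\dots,X_r)$ has a density, and $(\ell_1,\dots,\ell_r)$ satisfies the corresponding local limit theorem [ABT, Theorem 5.10]. By Scheffé's lemma, its law can therefore be approximated arbitrarily well in total variation by a fixed finite mixture of uniform laws on integer boxes $nI_1\times\dots\times nI_r$.

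**(E2)** If $b=o(n)$, the cycle counts for lengths $j\le b$ are within $o(1)$ in total variation of independent Poisson variables with means $\theta/j$.

**(E3)** For a multiset $A$ containing $c_j$ copies of $j$, put $\operatorname{wt}(A)=\prod_j(\theta/j)^{c_j}/c_j!$. If $A$ has sum $n$, it is the cycle type with probability $\operatorname{wt}(A)/\eta_n$, where
$$\eta_n=\theta(\theta+1)\cdots(\theta+n-1)/n!\asymp n^{\theta-1}.$$

By (E3), the expected number of $a$-cycles is $(\theta/a)\eta_{n-a}/\eta_n$. The expected number of ordered pairs of distinct cycles with lengths $a,b$ is $(\theta^2/ab)\eta_{n-a-b}/\eta_n$. By (E1), the event $\ell_1+\ell_2\le(1-\epsilon)n$ has probability close to one for small $\epsilon$, and on this event only bounded ratios of the $\eta$'s arise. So for nonnegative deterministic functions $F$, which may depend on $n$,
$$\sum_iF(\ell_i)=O_P\Big(\sum_{a\le n}\frac{F(a)}a\Big),\qquad\sum_{i\ne j}F(\ell_i,\ell_j)=O_P\Big(\sum_{a,b\le n}\frac{F(a,b)}{ab}\Big).\tag{3}$$

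Let $\Omega(a)$ be the number of prime factors of $a$, counted with multiplicity.

**Lemma 6.** *Let $1\le u\le v$ depend on $n$. Put $h=1+\log(v/u)$ and $S=\{i:u\le\ell_i\le v\}$.*

*(a) $|S|=O_P(h)$ and $\ell(S)=O_P(v)$. The largest gcd of the lengths of two distinct cycles in $S$ is $O_P(h^2)$.*

*(b) $\sum_{i\in S}(\log g_i+\Omega(\ell_i))=O_P(h\log\log n)$.*

*(c) Whp, $\sum_{\ell_i\le y}\ell_i\le y^{1.001}$ for every $y\ge\sqrt{\log n}$.*

*(d) Whp, every positive integer $m\le P_-$ divides some cycle length in $[n^{1/3},n^{1/2}]$.*

*Proof.* The sum of $1/a$ over the multiples of $m$ in $[u,v]$ is at most $h/m$. Thus (a) follows from (3), summing $h^2/m^2$ over large $m$ for the gcd.

For (b), $\log g_i$ is the sum of $\log p$ over the prime powers $p^j$ dividing both $\ell_i$ and another cycle length. Apply the first bound in (3) when $p^j\le\log n$, and the second otherwise. The resulting bound is
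$$h\sum_{p^j\le\log n}\frac{\log p}{p^j}+h\log n\sum_{m>\log n}\frac{\log m}{m^2}\ll h\log\log n.$$
For $\Omega$, use $\sum_{p^j\le n}p^{-j}\ll\log\log n$.

Part (c) follows from $\sum_i\ell_i^{-0.0005}=O_P(1)$. By (E2), part (d) fails with probability at most $o(1)+P_-\exp(-\theta\log n/(7P_-))=o(1)$. ∎

## 3. Characters

Let $\chi=\operatorname{Tr}\rho_\lambda/d$. In this section $\tau\in S_n$ has $f$ fixed points, and $s=n-f$.

Roichman [Ro] proved that there are absolute constants $b>0$ and $q_0\in(0,1)$ such that, for all $n>4$, $\lambda$ and $\tau$,
$$|\chi(\tau)|\le\max(q_0,\lambda_1/n,\lambda_1'/n)^{bs}.$$
Hence there is an absolute constant $\delta\in(0,1]$ with
$$|\chi(\tau)|\le e^{-\delta ks/n}.\tag{4}$$

We also need an asymptotic formula that is uniform in $k$. For fixed $k$, see Teyssier [Te].

**Lemma 7.** *Let $\lambda=(n-k,\bar\lambda)$ with $k\ge1$. The following estimates hold with absolute constants.*

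*(a) If $f\ge4k$ and $sk^2\le f^2$, then $\chi(\tau)=(f/n)^k\big(1+O(k/f+sk^2/f^2)\big)$.*

*(b) If $k\le n^{0.01}$ and $f\le n^{0.6}$, then $\chi(\tau)=O(n^{-0.39k})$.*

*Proof.* Expanding the Jacobi–Trudi determinant along its first row gives the classical identity $s_\lambda=\sum_j(-1)^jh_{n-k+j}\,s_{\bar\lambda/1^j}$. In terms of unnormalized skew characters, it reads
$$\operatorname{Tr}\rho_\lambda(\tau)=\sum_{j\ge0}(-1)^j\sum_{|A|=k-j,\ \tau A=A}\operatorname{ch}_{\bar\lambda/1^j}(\tau|_A).$$
Each skew character has degree at most $\bar d=\dim\rho_{\bar\lambda}$. The $k$-sets consisting of fixed points contribute exactly $\bar d\binom fk$. So if $\mathcal I$ is the number of $\tau$-invariant sets of size at most $k$,
$$\Big|\operatorname{Tr}\rho_\lambda(\tau)/\bar d-\tbinom fk\Big|\le\mathcal I-\tbinom fk.\tag{5}$$

For (a), put $z=k/(f-k)\le1/3$. Then $\binom f{k-j}\le z^j\binom fk$. There are at most $s/2$ nontrivial cycles, each of length at least two. Summing over the choice of those contained in the invariant set gives
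$$\mathcal I\le\tbinom fk(1-z)^{-1}(1+z^2)^{s/2}=\tbinom fk\big(1+O(z+sz^2)\big).$$
Taking $\tau$ to be the identity shows that $d=\bar d\binom nk(1+O(k/n))$ and $d\ge\frac12\bar d\binom nk$. Part (a) follows, since
$$\frac{\binom fk}{\binom nk}=\Big(\frac fn\Big)^k\prod_{i<k}\Big(1-\frac{is}{f(n-i)}\Big)=\Big(\frac fn\Big)^k\big(1+O(sk^2/f^2)\big).$$

For (b), take $z=n^{-0.6}$. Then $\mathcal I\le z^{-k}(1+z)^f(1+z^2)^{n/2}\ll n^{0.6k}$. Now use (5) and $\binom nk\ge n^{0.99k}$. ∎

## 4. Proof of Theorem 1

Let $\nu_q$ be the uniform probability measure on $q^{-1}\mathbb Z/\mathbb Z$. The value $\chi(\sigma^m)$ depends only on $\gcd(m,R)$. By comparing Fourier coefficients, the normalized spectral measure of $\rho_\lambda(\sigma)$ is therefore
$$\sum_{q\mid R}a(q)\nu_q,\qquad a(q)=\sum_{m\mid q}\mu(q/m)\chi(\sigma^m),$$
where $\mu$ is the Möbius function. In particular,
$$\frac{\Delta((\alpha,\beta])}d=\sum_{q\mid R}\frac{a(q)}q\big(\{q\alpha\}-\{q\beta\}\big).\tag{6}$$

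Given $\sigma$, choose $k$ independent uniform points of $\{1,\dots,n\}$. We use $\mathbf P$ and $\mathbf E$ for this extra randomness. Let $\mathcal S$ be the set of cycles that the points meet, and put $L=[\mathcal S]$ and $\pi(q)=\mathbf P(L=q)$.

The probability that $L$ divides $m$ is $(f(m)/n)^k$. Hence $P_\sigma^{\otimes k}$ has spectral measure $\sum_q\pi(q)\nu_q$, and
$$Z=\sum_q\frac{\pi(q)}q=\mathbf E\frac1L .$$
Keeping only the terms with $q\mid m$, and noting that proper divisors are at most $m/2$, we get
$$Z\ge2w(m)-\frac{\pi(m)}m\ge w(m).\tag{7}$$

Since $|\nu_q(I)-|I||\le1/q$ for every arc, Theorem 1 follows from the next proposition. The weight $\omega$ is needed only for Corollary 5(b).

**Proposition 8.** *Put $\omega(q)=1+\log_+(1/(qZ))$. Whp, for all $\lambda$ with $\lambda_1\ge\lambda'_1$ and $k\ge2$,*
$$\sum_{q\mid R}\omega(q)\frac{|a(q)-\pi(q)|}q\le(\log n)^{-1/3}Z.$$

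*Proof.* We work on the event that $N\le\log^2n$ and that Lemma 6(c) and (d) hold. This event does not depend on $\lambda$. On it $\log R\le\log^3n$, so
$$\Theta:=\sum_{m\mid R}\frac1m\ll\log\log n.$$
Also $\omega\le1+\log^3n$, because $Z\ge1/R$.

Put $s(m)=n-f(m)$ and $E(m)=\chi(\sigma^m)-(f(m)/n)^k$. As $\omega$ is nonincreasing, the sum in the proposition is at most $\Theta\mathcal E$, where
$$\mathcal E=\sum_{m\mid R}\omega(m)\frac{|E(m)|}m .$$
We will use the bound
$$\sum_{m\mid R}w(m)=\sum_q\pi(q)\sum_{m:\ q\mid m\mid R}\frac1m\le\Theta Z.\tag{8}$$
Note also that $Z\ge w(\ell_1)\ge N^{-k}/n$.

*The case $k=2$.* By (5), $E(m)=O((1+f(2m))/n^2)$. Moreover,
$$\sum_{m\mid R}\frac{f(2m)}m=\sum_i\ell_i\sum_{m\mid R,\ \ell_i\mid2m}\frac1m\le2N\Theta.$$
Thus $\mathcal E\le n^{-1+o(1)}Z$.

*The case $3\le k\le n^{0.01}$.* Lemma 7 gives
$$|E(m)|\ll n^{-0.18}(f(m)/n)^k+n^{-0.39k}.$$
Here $n^{-0.39k}\le n^{1-0.38k}Z\le n^{-0.14}Z$. By (8), $\mathcal E\le n^{-0.1}Z$.

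*The case $k>n^{0.01}$.* Put $K=\max(n/k,\sqrt{\log n})$ and $T=K^{1.001}$. Note that $K^{1.01}\le n/2$. Lemma 6(d) gives the following implication.

$(*)$ If $K>n/k$ and $s(m)\le K^{1.01}$, then $s(m)=0$.

Indeed, every cycle length exceeding $K^{1.01}$ then divides $m$, and every other length divides one of these.

Let $B$ be the lcm of the lengths exceeding $T$. By Lemma 6(c), $s(B)\le K^{1.003}$. Using $(*)$ when $K>n/k$, we obtain
$$Z\ge w(B)\ge e^{-2K^{0.003}}/B.\tag{9}$$

Let $U(m)$ be the set of cycles longer than $T$ whose lengths do not divide $m$. All integers $m$ with $U(m)=U$ are multiples of the lcm of the other lengths exceeding $T$, and that lcm is at least $B/\prod_{i\in U}\ell_i$. Since $\log\ell\le\ell/K$ for $\ell>T$, (9) gives
$$\omega(m)\le1+2K^{0.003}+s(m)/K.\tag{10}$$
Summing over $U$ also gives
$$\sum_{m\mid R}\frac{e^{-\delta s(m)/(2K)}}m\le\frac\Theta B\prod_{\ell_i>T}\big(1+\ell_ie^{-\delta\ell_i/(2K)}\big)\le\frac{2\Theta}B.\tag{11}$$
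The last step uses Lemma 6(c) and $\sum_{j>T}j^2e^{-\delta j/(2K)}=o(1)$.

If $s(m)\le K^{1.01}$, then Lemma 7(a) or $(*)$ gives $|E(m)|\ll K^{-0.99}(f(m)/n)^k$. By (8) and (10), these terms contribute $O(\Theta K^{-0.98}Z)$ to $\mathcal E$.

If $s(m)>K^{1.01}$, then (4) and (10) give
$$\omega(m)|E(m)|\ll e^{-\delta K^{0.01}/4}\,e^{-\delta s(m)/(2K)}.$$
By (9) and (11), these terms contribute $O(\Theta K^{-1}Z)$. Since $K\ge\sqrt{\log n}$, the proposition follows. ∎

## 5. One term dominates

**Proposition 9.** *If $k\to\infty$ with $k\le n$, then $w(Q)$ and $\pi(Q)/Q$ are both $(1-o_P(1))Z$.*

It suffices to find a random integer $Q_*$ such that
$$Z\le(1+o_P(1))\,w(Q_*).\tag{12}$$
Indeed, $w(Q)\ge w(Q_*)$, so (7) shows that both $\pi(Q)/Q$ and $\pi(Q_*)/Q_*$ are $(1-o_P(1))Z$. This also proves that $Q=Q_*$ whp.

### 5.1. The range $k/\log n\to c<\infty$

The first estimates here also apply to fixed $k\ge2$. Whp, $N\le\log^2n$ and all pairwise gcds of cycle lengths are at most $\log^3n$. If $|S|=r$ is fixed, (2) then gives $[S]\ge n^{-o(1)}\prod_{i\in S}\ell_i$. Choosing one sample point in each cycle of $S$ gives
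$$\mathbf P(\mathcal S\supset S)\le k^r\prod_{i\in S}x_i,\qquad\mathbf P(\mathcal S=S)\le k^r\Big(\frac{\ell(S)}n\Big)^{k-r}\prod_{i\in S}x_i.$$
There are $n^{o(1)}$ sets of size $r$. Therefore
$$\mathbf E[1/L;\ |\mathcal S|\ge r]\le n^{-r+o(1)},\qquad\mathbf E[1/L;\ \mathcal S=S]\le n^{-r+o(1)}\Big(\frac{\ell(S)}n\Big)^{k-r}.\tag{13}$$

Suppose $c=0$. Then $x_1^{k-1}=n^{-o_P(1)}$, so the event $|\mathcal S|\ge2$ contributes $o_P(Z)$, and
$$Z=\frac{1+o_P(1)}n\sum_ix_i^{k-1}.\tag{14}$$
If also $k\to\infty$, then $\sum_{i\ge2}x_i^{k-1}\le x_2^{k-2}=o_P(x_1^{k-1})$. Thus (12) holds with $Q_*=\ell_1$.

Suppose $c>0$, and put $\Phi_r(X)=r-c\log(X_1+\dots+X_r)$. Since $\Phi_r\ge r$ and the marginals of $X$ have densities, there is almost surely a unique minimizer $r_*$. Use a coupling in which $x_i\to X_i$ almost surely, and let $Q_*=\operatorname{lcm}(\ell_1,\dots,\ell_{r_*})$. Then
$$w(Q_*)\ge n^{-\Phi_{r_*}(X)-o(1)}.$$

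By (13), the sets of size greater than $\Phi_{r_*}(X)+1$ contribute $o(w(Q_*))$ to $Z$. Each of the $n^{o(1)}$ remaining sets other than $\{1,\dots,r_*\}$ contributes less than $w(Q_*)$ by a positive power of $n$. For sets of size $r_*$, this uses $X_{r_*+1}<X_{r_*}$. The set $\{1,\dots,r_*\}$ contributes at most $w(Q_*)$. This proves (12). Together with (13), it also gives
$$\log(1/Z)/\log n\Rightarrow\min_r\Phi_r(X).\tag{15}$$

### 5.2. The range $k/\log n\to\infty$, $k\le n/\sqrt{\log n}$

Put $K=n/k$ and $\Lambda=\log K$. Then $\Lambda\to\infty$ and $K\Lambda=o(n)$.

Call a cycle *short* if its length is at most $K/\Lambda$, *long* if its length exceeds $K\Lambda^2$, and *middle* otherwise. Let $\mathcal C$ be the set of middle and long cycles. Let $B$ now be the lcm of the long lengths, with $B=1$ if there are none. For $i\in\mathcal C$ put
$$c_i=\begin{cases}\ell_i/\gcd(\ell_i,B)&i\text{ middle},\\ \ell_i&i\text{ long},\end{cases}\qquad y_i=\frac{\ell_i}K-\log c_i .$$
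Roughly, avoiding cycle $i$ costs a factor $e^{-\ell_i/K}$ in probability and gains a factor $c_i$ in $1/L$. The next lemma shows that these effects do not nearly cancel.

**Lemma 10.** *There is a deterministic $\Gamma=o(\Lambda)$, with $\log^3\Lambda+\Lambda^2/k=o(\Gamma)$, such that whp every middle cycle with $c_i>1$ has $|y_i|\ge\Gamma$.*

*Proof.* **Case A: $\Lambda\ge(\log\log n)^2$.** Take $\Gamma=\Lambda^{2/3}+\Lambda\sqrt{\Lambda/k}$. By Lemma 6(b), uniformly over the middle cycles,
$$\log c_i=\Lambda+O_P(\Lambda^{1/2}\log\Lambda)=\Lambda+o_P(\Gamma).$$
By (3), whp no cycle has $|\ell_i/K-\Lambda|\le2\Gamma$. This proves the claim. It also shows that whp a middle cycle has $y_i>0$ exactly when $\ell_i>K\Lambda$.

**Case B: $\Lambda<(\log\log n)^2$.** Take $\Gamma=\sqrt{\log\log n}$. Let $B'$ be the lcm of the long lengths that are at most $n/\log n$. The following statements hold whp.

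1. Every positive integer at most $P_-$ divides $B'$, by Lemma 6(d).
2. No short or middle length is divisible by a prime power $p^j>P_-$ with $j\ge2$. By (3), the number of exceptions is $O_P(\Lambda P_-^{-1/2})$.
3. No middle length shares a divisor exceeding $P_-$ with a length exceeding $n/\log n$. The number of exceptions is $O_P(\Lambda\log\log n/P_-)$.

Put $c(a)=a/\gcd(a,B')$. Statements 1 and 3 give $c_i=c(\ell_i)$ for middle cycles. If $c_i>1$, statements 1 and 2 give $\ell_i=pm$ for a prime $p>P_-$ not dividing $B'$. Then $c_i=p\,c(m)$.

So a length violating the lemma has the form $pm\le K\Lambda^2$, where $p>P_-$ is prime and
$$|pm/K-\log p-\log c(m)|<\Gamma.\tag{16}$$
By (E2), we may take the middle cycles to be Poisson and independent of $B'$. It suffices to prove that the sum of $1/(pm)$ over these pairs is $o(1)$, uniformly in $B'$.

Fix $m$, put $Y=K/m$, and let $p_0$ be the least solution, if there is one. Then $Y\ge p_0/\Lambda^2\ge\sqrt{\log n}$. By (16), $p_0/Y\ge\frac12\log p_0\ge2$, so $p_0\ge\frac12Y\log Y$.

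For $x\ge p_0$, the derivative of $x/Y-\log x$ is at least $1/(2Y)$. All solutions therefore lie in $[p_0,p_0+4\Gamma Y]$. By the Brun–Titchmarsh inequality, this interval contains $O(\Gamma Y/\log Y)$ primes. Hence
$$\sum\frac1{pm}\ll\sum_{m\le K/\sqrt{\log n}}\frac\Gamma{m\log^2(K/m)}\ll\frac\Gamma{\log\log n}\to0.\qquad∎$$

We now prove (12). Put $S_*=\{i\in\mathcal C:y_i>0\}$ and $Q_*=[S_*]$. The set $S_*$ contains every cycle longer than $2K\Lambda$, and in particular every long cycle. By Lemma 6(a),
$$s(Q_*)=O_P(K\Lambda).\tag{17}$$
Define
$$V=\frac{e^{-\ell(\mathcal C\setminus S_*)/K}}{B\prod_{i\in S_*\text{ middle}}c_i}.$$
The denominator is at least $Q_*$. The short cycles have total length $O_P(K/\Lambda)$, and $(1-s/n)^k\ge e^{-s/K-ks^2/n^2}$ for $s\le n/2$. Since $\Lambda^2/k=o(\Gamma)$, (17) gives
$$w(Q_*)\ge Ve^{-o_P(\Gamma)}.\tag{18}$$

There are $O_P(\log\Lambda)$ middle cycles, and the product of their pairwise gcds is $e^{o_P(\Gamma)}$ by Lemma 6(a). Thus (2) gives, uniformly in $S\subset\mathcal C$,
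$$[S]\prod_{i\notin S\text{ long}}\ell_i\ \ge\ \operatorname{lcm}(B,[S])\ \ge\ e^{-o_P(\Gamma)}B\prod_{i\in S\text{ middle}}c_i .$$
Also $\mathbf P(\mathcal S\cap\mathcal C=S)\le e^{-\ell(\mathcal C\setminus S)/K}$. Combining these bounds,
$$\mathbf E[1/L;\ \mathcal S\cap\mathcal C=S]\le e^{o_P(\Gamma)}\,V\prod_{i\in S\triangle S_*}e^{-|y_i|}.\tag{19}$$

If $[S]\ne Q_*$, then $S\triangle S_*$ contains a cycle with $c_i>1$. So the sum of (19) over these $S$ is at most
$$e^{o_P(\Gamma)}\,V\prod_{i\in\mathcal C}(1+e^{-|y_i|})\sum_{i\in\mathcal C,\ c_i>1}e^{-|y_i|}.$$
By (3), the sum of $e^{-y_i}$ over the long cycles is $O_P(Ke^{-\Lambda^2})$. The middle cycles contribute a factor $2^{O_P(\log\Lambda)}$ to the product. By Lemma 10 and (18), the whole expression is therefore at most $e^{-\Gamma+o_P(\Gamma)}w(Q_*)$.

Finally, if $[\mathcal S\cap\mathcal C]=Q_*$, then $L\ge Q_*$, and every sample point is fixed by $\sigma^{Q_*}$ or lies in a short cycle. This event contributes at most
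$$\frac1{Q_*}\Big(\frac{f(Q_*)+O_P(K/\Lambda)}n\Big)^k=(1+o_P(1))\,w(Q_*).$$
This proves (12).

### 5.3. The range $k>n/\sqrt{\log n}$

Apply §5.2 at $k_0=\lfloor n/\sqrt{\log n}\rfloor$. There $B=R$ whp by Lemma 6(d), so $Z_{k_0}=(1+o_P(1))/R$. Adding sample points can only increase $L$, so $Z_k\le Z_{k_0}$. Thus (12) holds with $Q_*=R$, and Proposition 9 is proved. ∎

Propositions 8 and 9 show that, when $k\to\infty$ and $\lambda_1\ge\lambda_1'$,
$$\frac{a(Q)}Q=(1+o_P(1))\,w(Q),\qquad\sum_{q\ne Q}\frac{|a(q)|}q=o_P(w(Q)).\tag{20}$$
Together with (6), this proves (1) and the formula for $M$ in Theorem 2(b).

## 6. Proofs of Theorems 3 and 4

Theorem 3(a) and (b) follow from Theorem 1, (14) and (15). For (c), put
$$H=\log(n/J)\to\infty,\qquad S_J=\{i:\ell_i>J\}.$$

**Lemma 11.** *If $k/\log n\to\infty$, then whp $[S_J]$ divides $Q$. Each of $\log[S_J]$, $\log Q$ and $\log(1/Z)$ equals*
$$\sum_{i\in S_J}\log\ell_i+o_P(\sqrt H\log n).$$

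*Proof.* For $\log[S_J]$, (2) and Lemma 6(b) give an error $O_P(H\log\log n)$. This suffices because $H\le\log n$.

In Case A of §5.2, whp $Q$ is the lcm of the lengths exceeding $K\Lambda$. Here $K\Lambda\le J$ and $\log J\le2\Lambda$. Thus $[S_J]$ divides $Q$, and
$$\log\frac Q{[S_J]}=O_P\Big(\Lambda\Big(1+\log\frac{\log n}\Lambda\Big)\Big)=O_P(\log n).$$

In Case B, every cycle longer than $J$ is long. In §5.3, $Q=R$ whp. So in both cases $[S_J]$ divides $Q$ whp, and
$$\log(Q/[S_J])=O_P(\log^2J)=O_P((\log\log n)^4).$$

Finally, Proposition 9, (17) and §5.3 give $\log(1/Z)=\log Q+O_P(\log n)$. ∎

*Proof of Theorem 3(c).* The cycles longer than $ne^{-H^{1/4}}$ contribute $O_P(H^{1/4}\log n)$ to the sum in Lemma 11. By (E2), we may replace the rest by a weighted sum of independent Poisson variables. Its mean is
$$\tfrac\theta2(\log^2n-\log^2J)+O(H^{1/4}\log n),$$
and its variance is asymptotic to $\frac\theta3(\log^3n-\log^3J)\asymp H\log^2n$. Each weight is at most $\log n$, which is negligible compared with the standard deviation. All normalized cumulants of order at least three therefore tend to zero. Theorem 1 completes the proof. ∎

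*Proof of Theorem 4.* Transposition preserves flatness, because $R$ is even when $\sigma$ is odd. So assume $\lambda_1\ge\lambda_1'$.

By (20), the $Q$-th roots of unity have multiplicity $(1+o_P(1))d\,w(Q)$, and all other multiplicities are $o_P(d\,w(Q))$, uniformly. Since $w(R)=1/R$, flatness agrees with the event $Q=R$ up to probability $o(1)$. By the definition of $w$, this event increases with $k$. It therefore suffices to treat finite $t$. We are then in Case B of §5.2, with $\Lambda\sim\log\log n$.

Let $\mathcal F(U,P)$ be the event that no cycle length at most $U$ has a prime factor exceeding $P$. Up to probability $o(1)$, the event $\mathcal F(K\Lambda^2,P_-)$ implies $B=R$, by statements 1 and 2 in Case B. It then implies $Q=R$.

In the other direction, whp no prime $p>P_+$ divides both a short length and another length. Indeed, (3) bounds the number of exceptions by $O_P(\Lambda\log n/P_+)=o_P(1)$. As $S_*$ contains no short cycle, $Q=R$ then forces $\mathcal F(K/\Lambda,P_+)$. Thus
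$$\mathbb P(\mathcal F(K\Lambda^2,P_-))-o(1)\le\mathbb P(Q=R)\le\mathbb P(\mathcal F(K/\Lambda,P_+))+o(1).$$

For both pairs $(U,P)$ we have $U<P^2$ and $\log(U/P)=(t+o(1))\sqrt{\log P}$. By (E2),
$$\mathbb P(\mathcal F(U,P))=\exp\Big(-\theta\sum_{P<p\le U}\frac{\log(U/p)+O(1)}p\Big)+o(1).$$
Mertens' theorem gives $\sum_{P<p\le Pe^v}1/p=(v+O(1))/\log P$ for $0\le v\ll\sqrt{\log P}$. Integrating over $0\le v\le\log_+(U/P)$ shows that the sum in the exponent tends to $t_+^2/2$. ∎

## 7. Equidistribution and the proof of Theorem 2

**Proposition 12.** *If $k\to\infty$ and $\gamma$ is Diophantine, then $\mathbb E\,e(\gamma Q)\to0$.*

*Proof when $k/\log n\to c<\infty$.* By §5.1, whp $Q=\operatorname{lcm}(\ell_1,\dots,\ell_r)$, where $r$ minimizes $\Phi_r(x)$. Apply (E1) to sufficiently many of the longest cycles, with sufficiently small boxes. Outside an event of arbitrarily small probability, the box determines $r$. So it suffices to treat $\operatorname{lcm}(a_1,\dots,a_r)$, where $r$ is fixed and the $a_i$ are independent and uniform on integer intervals $nI_i$.

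Fix an integer $y$. Except with probability $O(1/y)$, all pairwise gcds are at most $y$. In that case $g=a_1\cdots a_r/\operatorname{lcm}(a_i)$ is unchanged when each $a_i$ is replaced by $\gcd(a_i,y!)$. We may thus replace $g$ by a function of the residues modulo $y!$.

On each residue class, $\gamma a_1\cdots a_r/g$ is a polynomial with irrational leading coefficient. By Weyl's equidistribution theorem for polynomials in several variables [We], its exponential has average $o(1)$ over the box. Now let $y\to\infty$.

*Proof when $k/\log n\to\infty$.* Put
$$W=n^H,\qquad G=n^{\sqrt H},\qquad D=H\sqrt{\log n}.$$
Then $n$, $G$ and $D^D$ are all $W^{o(1)}$.

**Step 1: factoring $Q$.** Split the cycle lengths into three multisets. Let $A_0$ contain those at most $J$, let $A_1$ contain the odd lengths exceeding $J$, and let $A_2$ contain the even lengths exceeding $J$. Put
$$q_j=\operatorname{lcm}A_j,\qquad g=\gcd(q_1,q_2),\qquad r_j=\gcd(q_j,q_0).$$
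Thus $[S_J]=q_1q_2/g$.

Let $u$ be the least maximizer of $v\mapsto w(v[S_J])$. A length in $A_0$ divides $v[S_J]$ if and only if it divides $v\operatorname{lcm}(r_1,r_2)$. Hence $u$ is a function of $(A_0,r_1,r_2)$ alone. By Lemma 11, whp $Q=uq_1q_2/g$ and $u\le G$.

For $j=1,2$, call $A_j$ *typical* if
$$\sum_{\ell\in A_j}\Omega(\ell)\le D\qquad\text{and}\qquad W^{\theta/5}\le q_j\le W^\theta.$$
The Poisson computation in §6, restricted to one parity, together with (2) and Lemma 6(b), gives
$$\log q_j=(\theta/4+o_P(1))\,H(\log n+\log J).$$
By Lemma 6(b) again, both multisets are typical whp. The integers $g,r_1,r_2$ divide $\prod_{i\in S_J}g_i$, so whp they are at most $G$.

Let $\mathcal A$ be the event that $A_1,A_2$ are typical and $u,g,r_1,r_2\le G$. It remains to show that $\mathbb E[e(\gamma uq_1q_2/g);\mathcal A]\to0$.

**Step 2: reduction to a bilinear form.** Fix $A_0,g,r_1,r_2$ and the sum of $A_1$. This also fixes $u$ and the sum of $A_2$. Let $\varphi_j(q)$ be the total weight of the typical multisets $A_j$ that have lcm $q$, the prescribed sum and the prescribed $r_j$. By (E3), these data contribute $\eta_n^{-1}\operatorname{wt}(A_0)\,\mathcal T$, where
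$$\mathcal T=\sum_{\gcd(q_1,q_2)=g}\varphi_1(q_1)\varphi_2(q_2)\,e(\gamma uq_1q_2/g).$$
We have $\eta_n^{-1}\sum_{A_0}\operatorname{wt}(A_0)=n^{O(1)}$, and the other data take at most $(n+1)G^3$ values. It therefore suffices to prove, uniformly in the data, that
$$|\mathcal T|\le W^{-\kappa+o(1)}\tag{21}$$
for some fixed $\kappa>0$.

A typical multiset with lcm $q$ has weight at most $(1+\theta)^D/q$. It can be encoded by listing the prime factors of its elements, with separators. This is a word of length at most $2D$, whose letters are the separator and the at most $D$ primes dividing $q$. So there are at most $(D+2)^{2D}$ such multisets, and
$$0\le\varphi_j(q)\le W^{o(1)}/q.\tag{22}$$

**Step 3: cancellation.** We use Vinogradov's bilinear method. Let $\tau\ge1$ be a Diophantine exponent of $\gamma$, and put $\kappa=\theta/(36\tau)$. Möbius inversion gives
$$\mathcal T=\sum_m\mu(m)\sum_{x,x'}\varphi_1(gmx)\,\varphi_2(gmx')\,e(\gamma vxx'),\qquad v=ugm^2.$$
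By (22), the terms with $m>W^\kappa$ contribute at most $W^{-\kappa+o(1)}$.

Suppose $m\le W^\kappa$, so that $v\le W^{3\kappa}$. Split $x,x'$ into dyadic ranges of sizes $Y,Y'$. There are $W^{o(1)}$ such ranges, and typicality gives $Y,Y'\ge Y_0:=W^{\theta/6}$.

By Dirichlet's theorem there is a reduced fraction $a/b$ with $b\le Y_0$ and $|\gamma v-a/b|\le1/(bY_0)$. Since $\gamma$ is Diophantine, $bv\gg Y_0^{1/\tau}=W^{6\kappa}$. Hence $b\gg W^{3\kappa}$.

For coefficients $\xi_x,\xi'_{x'}$ of modulus at most one, Cauchy–Schwarz and the standard estimate for sums of minima [IK, Chapter 13] give
$$\begin{aligned}\Big|\sum_{x,x'}\xi_x\xi'_{x'}e(\gamma vxx')\Big|^2&\ll YY'\sum_{|h|\le Y'}\min\big(Y,\|h\gamma v\|^{-1}\big)\\&\ll YY'\Big(\frac{Y'}b+1\Big)(Y+b\log2b)\ \ll\ (YY')^2W^{-2\kappa}.\end{aligned}$$
By (22), each such $m$ therefore contributes at most $m^{-2}W^{-\kappa+o(1)}$. Summing over $m$ proves (21). ∎

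*Proof of Theorem 2.* First suppose $\lambda_1\ge\lambda_1'$. By Proposition 12 and Weyl's criterion, $(\{Q\alpha\},\{Q\beta\})\Rightarrow(U_1,V_1)$. Part (b) now follows from (1).

For fixed $k$, (6), Proposition 8 and (13) give
$$\frac nd\Delta(I)=\sum_ix_i^{k-1}(\{\ell_i\alpha\}-\{\ell_i\beta\})+o_P(1).$$
By (E1) and Weyl's criterion, $(x_i,\{\ell_i\alpha\},\{\ell_i\beta\})_{i\le r}$ converges in law to $(X_i,U_i,V_i)_{i\le r}$. The remaining terms total at most $1-\sum_{i\le r}x_i$ in absolute value. Letting $r\to\infty$ proves (a).

Transposing $\lambda$ shifts both endpoints by $1/2$ when $\sigma$ is odd. If $k/\log n\to\infty$, then $Q$ is even whp by Step 1, so the shift has no effect in (1).

Otherwise, the limit is determined by boundedly many longest cycles, up to arbitrarily small error. The sign is asymptotically independent of their lengths. To see this, reveal the cycles in order of their least elements. With probability close to one, a bounded number of steps reveals the longest cycles in question. The rest is an Ewens permutation on $n'$ points, where $n'\to\infty$ in probability, and its expected sign has modulus
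$$\prod_{0\le j<n'}\frac{|j-\theta|}{j+\theta}\to0.$$
Shifting by $1/2$ preserves the Diophantine conditions, so both signs give the same limit. ∎

## 8. Consequences and remarks

*Proof of Corollary 5(a).* By Theorem 2(b), $\log|\Delta(I)|=\log M+O_P(1)$. By Theorem 3, along subsequences $\log M$ has an atomless limit law on a scale tending to infinity. Hence, for each fixed $C>1$,
$$\sup_{x>0}\mathbb P(x\le|\Delta(I)|\le Cx)\to0.\tag{23}$$
Suppose that $(\Delta(I)-a_n)/b_n$ has a nondegenerate limit. Along a subsequence, either $|a_n|/b_n\to\infty$ or $a_n/b_n$ converges. In the first case $\Delta(I)/a_n\to1$ in probability. In the second, $\Delta(I)/b_n$ has a nondegenerate limit. Both conclusions contradict (23). ∎

*Proof of Corollary 5(b).* We may assume $\lambda_1\ge\lambda_1'$. Away from roots of unity,
$$F(z):=\frac1d\log|\det(1-z\rho_\lambda(\sigma))|=\sum_{q\mid R}\frac{a(q)}q\log|1-z^q|.$$

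For the upper bound, fix $\epsilon>0$, let $|z|=1$, and put $r=e^{-\epsilon Z}$. Since $|1-r\zeta|\ge\sqrt r\,|1-\zeta|$ on the unit circle, $F(z)\le F(rz)+\epsilon Z/2$. Also $\big|\log|1-(rz)^q|\big|\ll_\epsilon\omega(q)$. By Proposition 8, replacing $a$ by $\pi$ changes $F(rz)$ by $o_P(Z)$, uniformly in $z$. As $\pi\ge0$, we get $\max F\le(\log2+\epsilon+o_P(1))Z$.

For the lower bound, take $z$ uniform on the circle. If $k\to\infty$, then (20) shows that $F/Z$ is within $o_P(1)$ in $L^1$ of $\log|1-z^Q|$. If $k$ is fixed, it is within $o_P(1)$ in $L^1$ of
$$\sum_iv_i\log|1-z^{\ell_i}|,\qquad v_i=\frac{x_i^{k-1}}{\sum_jx_j^{k-1}}.$$
By (E1), each fixed nontrivial integer relation among $\ell_1,\dots,\ell_m$ fails whp. So, given $\sigma$, the variables $z^{\ell_1},\dots,z^{\ell_m}$ are asymptotically independent and uniform. In both cases, the limiting conditional law of $F/Z$ has essential supremum $\log2$. Theorem 1 finishes the proof. ∎

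**Tuples and subsets.** All the results also hold for the permutation representations on $k$-tuples of distinct points ($2\le k\le n$) and on $k$-subsets ($2\le k\le n/2$). The only properties of $\chi$ we used are (5), Lemma 7, and (4) up to a constant factor.

For tuples, $\chi=\binom fk/\binom nk$, and these properties are immediate. For subsets, the trace counts invariant $k$-sets, so the proof of Lemma 7 applies. To obtain (4), decompose into the representations $(n-j,j)$ with $j\le k$. Those with $j\le k/2$ account for a proportion $\binom n{\lfloor k/2\rfloor}/\binom nk$ of the dimension, which is exponentially small in $k$. Apply (4) to the others.

In particular, Theorem 2(a) identifies the limits found in [Ts1] as Poisson–Dirichlet series.

**A Diophantine hypothesis is necessary.** In Theorem 2(b), linear independence of $1,\alpha,\beta$ is not enough. Take $k\ge n/\sqrt{\log n}$, so that $Q=R$ whp. Every fixed integer divides $R$ whp. Hence, for each $j$, the set of pairs satisfying
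$$\mathbb E(\|R\alpha\|+\|R\beta\|)<1/j\quad\text{for some }n\ge j$$
is open and contains all rational pairs. By Baire's theorem and (1), there is a residual set of endpoints for which $\Delta(I)/M$ concentrates near the integers along a subsequence.

## References

[ABT] R. Arratia, A. D. Barbour, S. Tavaré, *Logarithmic Combinatorial Structures: a Probabilistic Approach*, EMS, 2003.

[BD] G. Ben Arous, K. Dang, On fluctuations of eigenvalues of random permutation matrices, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015).

[CZ] N. Cook, O. Zeitouni, Maximum of the characteristic polynomial for a random permutation matrix, *Comm. Pure Appl. Math.* 73 (2020).

[ET] P. Erdős, P. Turán, On some problems of a statistical group-theory III, *Acta Math. Acad. Sci. Hungar.* 18 (1967).

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[Ro] Y. Roichman, Upper bound on the characters of the symmetric groups, *Invent. Math.* 125 (1996).

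[Sta] A. Staroletov, On eigenvalues of permutations in irreducible representations of symmetric and alternating groups, arXiv:2501.17571.

[Ste] J. Stembridge, On the eigenvalues of representations of reflection groups and wreath products, *Pacific J. Math.* 140 (1989).

[Sw] J. Swanson, On the existence of tableaux with given modular major index, *Algebr. Comb.* 1 (2018).

[Te] L. Teyssier, Cutoff profiles for conjugacy invariant random walks on symmetric groups, arXiv:2605.28770.

[Ts1] B. Tsou, Eigenvalue fluctuations of symmetric group permutation representations on k-tuples and k-subsets, arXiv:1810.11904.

[Ts2] B. Tsou, The eigenvalue point process for symmetric group permutation representations on k-tuples, arXiv:1901.06721.

[We] H. Weyl, Über die Gleichverteilung von Zahlen mod. Eins, *Math. Ann.* 77 (1916).

[Wi] K. Wieand, Eigenvalue distributions of random permutation matrices, *Ann. Probab.* 28 (2000).
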